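\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\let\phi\varphi
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Nul}
\DeclareMathOperator{\df}{def}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Sharp stability of conformally maximal metrics on tori]
{Sharp stability of maximal metrics for the first Laplace eigenvalue in all
conformal classes on the torus}
\author{Claude}
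\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each non-rhombic conformal class on the torus, Morozov found a rotationally
symmetric critical metric whose normalized first eigenvalue exceeds both the flat
value and \(8\pi\). Mukherjee proved that this metric is the unique maximizer. We
make these results quantitative. If \(\Lambda\) is the maximal value in a class,
then the eigenvalue deficit of any metric in the class is at least
\(c(\Lambda-8\pi)\min\{1,d^2\}\), where \(d\) is the \(W^{-1,2}\) distance to the
maximizers and \(c>0\) is one constant for the whole moduli space. The exponent,
the Sobolev order, and the dependence on the class are optimal. We also prove that
Morozov's harmonic maps have energy index \(3\) and nullity \(7\), as his
numerical experiments suggested, and we compute the spectral index of every map in
his family.
\end{abstract}

\maketitle

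\section{Introduction}

\subsection{Conformally maximal metrics on tori and their stability}

For a closed Riemannian surface put
\(\bar\lambda_1(M,g)=\lambda_1(M,g)\Area(M,g)\), where \(\lambda_1\) is the first
nonzero Laplace eigenvalue. Let \(g_{a,b}\) be the flat metric on
\(\T=\mathbb R^2/(\mathbb Z(1,0)+\mathbb Z(a,b))\). Every conformal class on the
torus is represented by a point of
\[
\mathcal M=\{(a,b)\mid 0\le a\le 1/2,\ b>0,\ a^2+b^2\ge 1\},
\]
and we write \(\Lambda=\Lambda(a,b)\) for the supremum of \(\bar\lambda_1\) over
\([g_{a,b}]\). The classes with \(a^2+b^2=1\) are called \textbf{rhombic}.
El~Soufi, Ilias, and Ros~\cite{ElSIR} showed that in these classes the only
maximizer is flat. Petrides~\cite{Pet} proved that \(\Lambda>8\pi\) in all classes.

For \(a^2+b^2>1\), Morozov~\cite[Theorem~1]{Mor} constructed a harmonic map
\(u=u_{a,b}^{1,1,0}\colon\T\to\mathbb S^3\) whose energy density depends only on
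\(y\) and defines a critical metric with
\[
\bar\lambda_1>\max\{4\pi^2/b,\,8\pi\}.
\]
He conjectured that this metric is maximal in its class, and
Mukherjee~\cite{Muk} has recently proved it. Put \(\rho=|\d u|^2\) in a
non-rhombic class and \(\rho=4\pi^2/b^2\) in a rhombic one, and let
\(\rho_t(y)=\rho(y+t)\). With this normalization \(\lambda_1(\T,\rho g_{a,b})=1\).

\begin{theorem}[{\cite{ElSIR}, \cite[Theorem~1.3]{Muk}}]\label{th:max}
For every \((a,b)\in\mathcal M\) we have \(\Lambda=\int_\T\rho\). The maximal
metrics in \([g_{a,b}]\) are the constant multiples of the metrics
\(\rho_t g_{a,b}\).
\end{theorem}

We ask how far a metric can be from the maximizers if its eigenvalue is nearly
maximal. Karpukhin, Nahon, Polterovich, and Stern~\cite{KNPS} showed that the
natural setting for this question is that of measures and the norm \(W^{-1,2}\).
They proved qualitative stability in general and quadratic estimates in several
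cases, including flat maximal tori. Their quantitative methods rely on a harmonic
map whose energy does not increase under M\"obius transformations, or on the
absence of nontrivial Jacobi fields. Morozov~\cite[sec.~9.1]{Mor} observed that
the first property fails for \(u\) near the rhombic classes and that the second
always fails. He left the stability of his metrics open.

A finite measure \(\mu\) on \(\T\) is \textbf{admissible} if
\(W^{1,2}(\T)\to L^2(\mu)\) is compact. Then \(\lambda_1(\mu)\) is the infimum of
\(\int|\d h|^2/\int h^2\d\mu\) over functions of zero \(\mu\)-mean, and
\(\bar\lambda_1(\mu)=\lambda_1(\mu)\mu(\T)\). For the area measure of a metric in
\([g_{a,b}]\) these are the usual quantities. Put
\[
\|h\|_{t}^2=\int_\T\bigl(|\d h|^2+\rho_t h^2\bigr),\qquad
d(\mu)=\inf_t\|\lambda_1(\mu)\mu-\rho_t\|_{t}^*,\qquad
\df(\mu)=\Lambda-\bar\lambda_1(\mu),
\]
where \(\|\cdot\|_t^*\) is the dual norm, i.e.\ the \(W^{-1,2}\) norm of the
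maximal metric \(\rho_tg_{a,b}\). Our main result is the following.

\begin{theorem}\label{th:stab}
There is an absolute constant \(c>0\) such that for every \((a,b)\in\mathcal M\)
and every admissible measure \(\mu\) on \(\T\),
\begin{equation}\label{eq:stab}
\Lambda-\bar\lambda_1(\mu)\ge c\,(\Lambda-8\pi)\min\{1,d(\mu)^2\}.
\end{equation}
The factor \(\Lambda-8\pi\) lies between two absolute positive multiples of
\(1/b\).
\end{theorem}

Thus the excess over \(8\pi\) in the theorems of Petrides and Morozov is the
correct unit for the deficit. The constant \(c\) survives both the bifurcation from
the flat metric at \(a^2+b^2=1\) and the degeneration \(b\to\infty\). Our proof
uses Theorem~\ref{th:max} and compactness, so it gives no numerical value of \(c\).

\begin{theorem}\label{th:sharp}
In every conformal class the following hold, already for smooth metrics.
\begin{enumerate}
\item Inequality~\eqref{eq:stab} fails for every \(c>0\) if the exponent \(2\) is
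lowered, if \(W^{-1,2}\) is replaced by \(W^{-r,2}\) with \(r<1\), or if the
minimum with \(1\) is omitted.
\item Inequality~\eqref{eq:stab} fails for \(c>1\). In particular, the order
\(1/b\) cannot be improved.
\end{enumerate}
\end{theorem}

\subsection{The main technical results}

The \textbf{energy index} \(\Ind_E\) and the \textbf{energy nullity} \(\Nul_E\) of
a harmonic map are the numbers of negative and zero eigenvalues of its Jacobi
operator. The next theorem confirms the values found numerically
in~\cite[sec.~9.1]{Mor}.

\begin{theorem}\label{th:ind}
If \((a,b)\in\mathcal M\) and \(a^2+b^2>1\), then \(\Ind_E u=3\) and
\(\Nul_E u=7\). The Jacobi fields are generated by the rotations of
\(\mathbb S^3\) and by \(\partial_yu\).
\end{theorem}

The map \(u\) belongs to a family \(u_{a,b}^{p,q,r}\), described in~\cite{Mor} by
numbers \(0\le\tau_1<\tau_2\le 1\le\tau_3\). The \textbf{spectral index} of such a
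map is the number of negative eigenvalues of \(-\Delta-|\d u_{a,b}^{p,q,r}|^2\),
where \(\Delta=\partial_x^2+\partial_y^2\). By~\cite[Theorem~5]{Mor} it is at least
\[
N_0=2p-1+\delta_{2p,q}+2\bigl(\lceil 2|r+a|-1\rceil+\delta_{r+a,0}\bigr),
\]
with equality if \(\tau_2+\tau_3-\tau_1\le 4\). The facts about the Lam\'e equation
used for Theorem~\ref{th:stab} also give the exact value.

\begin{theorem}\label{th:spec}
The spectral index of \(u_{a,b}^{p,q,r}\) equals
\[
N_0+2\sum_{2\le l<\sqrt{\tau_3}}\#\{j\in\mathbb Z\colon|j+la|<\varkappa_l\},
\]
where
\[
\varkappa_l=\frac q{2\pi}\int_{\tau_1}^{\tau_2}
\frac{\sqrt{(l^2-\tau_1)(l^2-\tau_2)(\tau_3-l^2)}\,\d t}
{(l^2-t)\sqrt{(t-\tau_1)(\tau_2-t)(\tau_3-t)}}.
\]
In particular, it equals \(N_0\) whenever \(\tau_3\le4\).
\end{theorem}

Besides Theorem~\ref{th:max}, we use the following qualitative result. Its first
assertion is from~\cite{KS} and its second is from~\cite{KNPS}.

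\begin{theorem}\label{th:qual}
Fix a conformal class on \(\T\). Every admissible measure satisfies
\(\bar\lambda_1(\mu)\le\Lambda\). If \(\mu_n\) are admissible probability measures
with \(\bar\lambda_1(\mu_n)\to\Lambda\), then a subsequence converges in
\(W^{-1,2}\) to the area measure of a maximal metric in the class.
\end{theorem}

A priori this maximal metric may have finitely many conical points. It has none,
since its density is invariant under a circle of translations
by~\cite[Theorem~1.1 and Corollary~5.2]{Muk}. So Theorem~\ref{th:max} applies to it.

\subsection{Organization of the paper}

In sec.~\ref{sec:lame} we embed \(\rho\) in a family of Lam\'e potentials and find
its asymptotics as \(b\to\infty\). Theorem~\ref{th:ind} is proved in
sec.~\ref{sec:ind}. Stability for bounded \(b\) and for large \(b\) is proved in
sec.~\ref{sec:bounded} and sec.~\ref{sec:long}. We deduce Theorems~\ref{th:stab}
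and~\ref{th:sharp} in sec.~\ref{sec:proof} and prove Theorem~\ref{th:spec} in
sec.~\ref{sec:spec}. Sec.~\ref{sec:disc} lists the questions that remain.

Integrals without a measure are taken with respect to \(\d x\,\d y\), and densities
are identified with measures. A measure is \textbf{normalized} if
\(\lambda_1(\mu)=1\). In that case \(\df(\mu)=\Lambda-\mu(\T)\), and
\begin{equation}\label{eq:B}
B_\mu(h):=\int|\d h|^2-\int|h|^2\d\mu+\frac1{\mu(\T)}\Bigl|\int h\,\d\mu\Bigr|^2
\quad\text{satisfies}\quad 0\le B_\mu(h)\le\int|\d h|^2
\end{equation}
for all real, complex, or vector valued \(h\in W^{1,2}\).

\section{Lam\'e potentials}\label{sec:lame}

\subsection{The Lam\'e equation}

For \(\nu>0\) and \(0<m<1\), the function \(W(y)=2m\nu^2\cn^2(\nu y\mid m)\) has
period \(2K(m)/\nu\) and satisfies
\begin{equation}\label{eq:kdv}
W'''+6WW'=4(2m-1)\nu^2W'.
\end{equation}
We recall two classical facts, see~\cite[Chapter~XXIII]{WW} and~\cite{Eas}. The
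spectrum of \(-\partial_y^2-W\) on the line is
\begin{equation}\label{eq:bands}
[-m\nu^2,(1-2m)\nu^2]\cup[(1-m)\nu^2,\infty).
\end{equation}
For each \(\lambda\) in the spectrum there is a Bloch solution \(\psi\) with
\begin{equation}\label{eq:bloch}
|\psi|^2=\pm\bigl(\lambda+(2m-1)\nu^2-W/2\bigr),
\end{equation}
where the sign is minus on the first interval and plus on the second.

\subsection{A family containing the maximizer}

Fix \((a,b)\in\mathcal M\) and take \(\nu=2K(m)/b\). Let \(s\) be the nome of
\(m\), and let \(P_s=W-\overline W\), where the bar denotes the mean.
By~\cite[22.11.13]{DLMF},
\begin{equation}\label{eq:P}
P_s(y)=\frac{16\pi^2}{b^2}\sum_{j\ge1}\frac{js^j}{1-s^{2j}}\cos\frac{2\pi jy}b.
\end{equation}
This formula defines \(P_s\) and \(P_s/s\) smoothly for \(-1<s<1\), and
\(P_{-s}(y)=P_s(y+b/2)\). Put \(S(s)=\overline{P_s^2}\). All coefficients
in~\eqref{eq:P} increase with \(s\ge0\), so \(S'(s)\ge c_0s/b^4\) with an absolute
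\(c_0>0\).

For \(s\ge0\) let \(\alpha(s)\) be the second \(b\)-periodic eigenvalue of
\(-\partial_y^2-P_s\). It is double by~\eqref{eq:bands}. Let \(\beta(s)\) be the
lowest eigenvalue for the condition \(h(y+b)=e^{-2\pi ia}h(y)\). It is simple
unless \((a,s)=(1/2,0)\). Put \(\ell=\alpha-\beta>0\). The corresponding Bloch
solutions give functions \(\phi_1(y)\) and \(\phi_2=h(y)e^{2\pi ix}\) on \(\T\) with
\[
(-\Delta-P_s)\phi_1=\alpha\phi_1,\qquad
(-\Delta-P_s)\phi_2=(\beta+4\pi^2)\phi_2,\qquad\overline{|\phi_j|^2}=1.
\]
For \(s=0\) we take \(\phi_1=e^{2\pi iy/b}\) and \(\phi_2=e^{2\pi i(x-ay/b)}\). The
function \(\phi_1\) has no zeros and winds once around the origin.
By~\eqref{eq:bloch}, for \(s>0\) there are \(w_1,w_2>0\) with \(w_1+w_2=1\) and
\begin{equation}\label{eq:w}
w_1|\phi_1|^2=w_1-\frac{P_s}{2\ell},\qquad
w_2|\phi_2|^2=w_2+\frac{P_s}{2\ell},\qquad
\ell w_1=\alpha-\tfrac32\overline W+(2m-1)\nu^2.
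\end{equation}
The last formula extends \(w_1,w_2\) continuously to all
\((a,b,s)\in\mathcal M\times[0,1)\), with
\begin{equation}\label{eq:w0}
w_1=\frac3{4(1-a^2)}\ge\frac34\qquad\text{at }s=0.
\end{equation}
First order perturbation theory and~\eqref{eq:w} give, for \(s>0\),
\begin{equation}\label{eq:der}
\alpha'=\frac{S'}{4\ell w_1}=w_2\ell'>0,\qquad
\beta'=-\frac{S'}{4\ell w_2}=-w_1\ell'<0.
\end{equation}

We have \(\ell(0)=4\pi^2(1-a^2)/b^2\le4\pi^2\) and \(\ell\ge m\nu^2\to\infty\) as
\(s\to1\). Hence there is a unique \(s_*\) with \(\ell(s_*)=4\pi^2\). It depends
continuously on \((a,b)\) and vanishes exactly in the rhombic classes. Comparison
with the formulas in~\cite[sec.~1.2 and~4]{Mor} shows that, up to a rotation,
\begin{equation}\label{eq:u}
u=(z_1,z_2)=(\sqrt{w_1}\phi_1,\sqrt{w_2}\phi_2)\big|_{s=s_*},\qquad
\rho=\alpha(s_*)+P_{s_*},\qquad\Lambda=b\,\alpha(s_*).
\end{equation}
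We write \(z_1=u_1+iu_2\), \(z_2=u_3+iu_4\), and we choose the rotation so that
\(u_1\) is odd and positive on \((0,b/2)\) and \(u_2\) is even. Put
\[
L=-\Delta-\rho,\qquad Q(h)=\int\bigl(|\d h|^2-\rho|h|^2\bigr),\qquad\K=\ker L.
\]

\begin{lemma}\label{le:ker}
Let \(a^2+b^2>1\). Then \(L\) has exactly one negative eigenvalue, \(\K\) is spanned
by \(u_1,\dots,u_4\), and the ten products \(u_iu_j\), \(i\le j\), are linearly
independent.
\end{lemma}

\begin{proof}
Separate the modes \(e^{2\pi ilx}\). The mode \(l=0\) gives one negative eigenvalue
and \(u_1,u_2\). The modes \(l=\pm1\) give \(u_3,u_4\) and no negative eigenvalue.
Let \(\lambda_0\) be the bottom of the spectrum of \(-\partial_y^2-P_{s_*}\).
Multiplying its ground state by \(e^{-2\pi iay/b}\) gives
\(\beta\le\lambda_0+\pi^2/b^2\). Hence \(\alpha<\lambda_0+16\pi^2\), and \(L>0\) on
the modes \(|l|\ge2\).

A linear relation between the products splits according to the frequency in \(x\).
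The parts of nonzero frequency clearly vanish. The remaining part reads
\(F(z_1)+C|z_2|^2=0\) with a real quadratic form \(F\). If it is nontrivial, then
\(z_1\) lies on a central conic, which is an ellipse because \(z_1\) winds around
the origin. A real linear image of \(z_1\) then has the form \(e^{i\vartheta(y)}\)
and solves \(-h''=\rho h\). This forces \(\vartheta''=0\), so \(\rho\) is constant,
a contradiction.
\end{proof}

\subsection{Long tori}

On the cylinder \(\mathbb R/\mathbb Z\times\mathbb R\) put
\[
\sigma(x,y)=(\tanh2\pi y,\ \sech(2\pi y)e^{2\pi ix})\in\mathbb S^3,\qquad
\rho_\infty=|\d\sigma|^2=8\pi^2\sech^2 2\pi y.
\]
The map \(\sigma\) parametrizes conformally the equator
\(\mathbb S^2=\{p_2=0\}\), with its poles \(\pm e_1\) removed.

\begin{lemma}\label{le:long}
As \(b\to\infty\), uniformly in \(a\) and in \(|y|\le b/2\),
\begin{gather}
\rho=\rho_\infty+O(b^{-2}),\qquad\rho\ge b^{-2},\qquad
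\Lambda=8\pi+\frac{\pi^2}b+O(b^{-2}),\label{eq:long1}\\
\int\rho|z_2|^2=\frac{16\pi}3+O(b^{-2}),\qquad
|z_1-\tanh2\pi y|+\bigl||z_2|-\sech2\pi y\bigr|=O\Bigl(\frac{1+|y|}b\Bigr).
\label{eq:long2}
\end{gather}
Consequently, \(\rho_\infty\le C\rho\), and for every \(F\in C^1(\mathbb S^3)\),
\begin{equation}\label{eq:push}
\Bigl|\int\rho F(u)-2\int_{\mathbb S^2}F\Bigr|\le\frac Cb\|F\|_{C^1}.
\end{equation}
\end{lemma}

\begin{proof}
Write \(\rho=W+\delta^2\), where \(\delta^2\) is the second periodic eigenvalue of
\(-\partial_y^2-W\). Then \(0<\delta^2\le4\pi^2/b^2\). The number
\(\delta^2-4\pi^2\) lies in the first interval of~\eqref{eq:bands}, so
\[
(2m-1)\nu^2\le4\pi^2-\delta^2\le m\nu^2.
\]
For large \(b\) this gives \(K(m)=\nu b/2\ge\pi b/2\) and \(1-m=O(e^{-\pi b})\).
Hence \(\nu^2=4\pi^2-\delta^2+O(e^{-\pi b})\). On \([-K,K]\) we have
\(\cn=\sech+O(K\sqrt{1-m})\). Together with~\eqref{eq:bloch} this yields
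\[
\rho=\delta^2+2\nu^2\sech^2\nu y+O(e^{-b}),\qquad
|z_2|^2=\frac{\nu^2}{4\pi^2}\sech^2\nu y+O(e^{-b}).
\]
Because of \(u_1\), the number \(\delta^2\) is the first Dirichlet eigenvalue of
\(-\partial_y^2-W\) on \((0,b/2)\). For the potential \(2\nu^2\sech^2\nu y\), the
solution with eigenvalue \(k^2\) that vanishes at \(0\) is
\(\nu\tanh\nu y\cos ky+k\sin ky\). Its first positive zero is \(b/2\) when
\(k=\pi/b+O(b^{-2})\). Therefore \(\delta^2=\pi^2/b^2+O(b^{-3})\) and
\(\nu=2\pi+O(b^{-2})\). This gives~\eqref{eq:long1} and the assertions about
\(z_2\).

Next, \(u_2(0)^2=1-|z_2(0)|^2=O(b^{-2})\), \(u_2'(0)=0\), and
\(\int_0^{b/2}(1+y)\rho\,\d y=O(1)\). Gronwall's inequality for
\(u_2''=-\rho u_2\) gives \(u_2=O((1+|y|)/b)\). The estimate for \(u_1\) follows
from \(|u|=1\) and the sign of \(u_1\). Finally, the mean of \(F(u)\) over \(x\)
depends only on \(z_1\) and \(|z_2|\), and \(\int|\rho-\rho_\infty|=O(1/b)\). This
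proves~\eqref{eq:push}.
\end{proof}

\section{The energy index and nullity}\label{sec:ind}

In this section \(a^2+b^2>1\). The second variation of energy at \(u\) is the
restriction of \(Q\) from \(\mathbb H=W^{1,2}(\T,\mathbb R^4)\) to the tangent
fields, i.e.\ those with \(v\cdot u=0\). A tangent field \(v\) is a Jacobi field if
and only if \(Lv=fu\) for some function \(f\), which is then the variation of
\(|\d u|^2\).

By Lemma~\ref{le:ker}, the form \(Q\) on \(\mathbb H\) has index \(4\) and radical
\(\K^4\). As in~\cite[Proposition~1.6]{Kar}, we compare it with its restriction.
We repeatedly use the following fact: if a form has index \(j\), then a subspace on
which it is nonpositive has dimension at most \(j\) modulo the radical.

\begin{proof}[Proof of Theorem~\ref{th:ind}]
The circle acts on \(\mathbb H\) by translating \(x\) and rotating the
\(z_2\)-plane in the opposite sense. This action preserves \(u\), \(Q\), and
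tangency. Let \(\mathbb H_0\) be its fixed subspace and \(\mathbb H_1\) the
invariant complement. Constant vectors in the \(z_1\)-plane lie in \(\mathbb H_0\),
and those in the \(z_2\)-plane lie in \(\mathbb H_1\). Hence \(Q\) has index \(2\)
on each summand.

\emph{Step 1: at most one negative tangent direction lies in \(\mathbb H_0\).} The
Jacobi field \(u_y\) belongs to \(\mathbb H_0\). It is not in \(\K^4\), since
\(Lu_y=\rho'u\ne0\). Two negative tangent directions together with \(u_y\) would
span a nonpositive space of dimension \(3\) modulo the radical.

\emph{Step 2: the summand \(\mathbb H_1\).} Following El~Soufi~\cite{ElS}, consider
the fields \(e^\top=e-(e\cdot u)u\) for unit vectors \(e\in\mathbb R^4\). Since
\(\int|\d(e\cdot u)|^2=\int\rho(e\cdot u)^2\), we have
\begin{equation}\label{eq:conf}
Q(e^\top)=\int\rho\bigl(3(e\cdot u)^2-1\bigr).
\end{equation}
The form \(e\mapsto\Lambda^{-1}\int\rho(e\cdot u)^2\) is positive definite and has
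trace \(1\) (this observation is also used in~\cite{Muk}). It has the
\(z_2\)-plane as an eigenspace. If the corresponding eigenvalue were at least
\(1/3\), both eigenvalues on the \(z_1\)-plane would be less than \(1/3\), contrary
to Step~1. So the fields \(e^\top\) with \(e\) in the \(z_2\)-plane span a negative
plane in \(\mathbb H_1\). Therefore the tangent fields in \(\mathbb H_1\) contribute
exactly \(2\) to the index, and every Jacobi field in \(\mathbb H_1\) lies in
\(\K^4\).

\emph{Step 3: Jacobi fields in \(\mathbb H_0\).} For maps of the form
\((z_1(y),h(y)e^{2\pi ix})\), harmonicity is an ordinary differential equation.
Along any of its solutions \(\epsilon=|u_y|^2-|u_x|^2\) is constant, and the density
is \(V=8\pi^2|h|^2+\epsilon\). The equation \(-h''=(V-4\pi^2)h\) implies
\[
(|h|^2)'''+4(V-4\pi^2)(|h|^2)'+2V'|h|^2=0,\quad\text{i.e.}\quad
V'''+6VV'=AV',\quad A=16\pi^2+2\epsilon.
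\]
A Jacobi field \(v\in\mathbb H_0\) is tangent to a family of solutions, not
necessarily periodic. Hence the function \(f\) defined by \(Lv=fu\) lies in the four
dimensional space
\[
\{f\in C^\infty(\mathbb R)\colon f'''+6(\rho f)'-Af'\in\mathbb R\rho'\}.
\]
By~\eqref{eq:kdv} and the symmetries of that equation, this space has the basis
\(1\), \(\rho'\), \(\partial_sP_s\), \(2\rho+y\rho'\). The last function is not
periodic, so \(f=c_1+c_2\rho'+c_3\partial_sP_s\). Since \(fu\perp\K^4\), the function
\(f\) is orthogonal to \(|z_1|^2\) and \(|z_2|^2\), hence to \(1\) and \(P_s\). As
\(S'(s_*)>0\), we get \(c_1=c_3=0\). Thus \(v-c_2u_y\in\K^4\).

\emph{Step 4: conclusion.} A tangent field in \(\K^4\) has the form \(Xu\), where
\(X\) is a matrix with \(u\cdot Xu=0\). By Lemma~\ref{le:ker}, \(X\) is skew. This
proves the description of the Jacobi fields and gives \(\Nul_Eu=7\). The map \(u\)
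varies continuously over the connected set of non-rhombic classes and its nullity
is constant, so its index is constant too. By~\eqref{eq:push} and~\eqref{eq:conf},
\(Q(e_2^\top)\to-8\pi\) as \(b\to\infty\). Together with Steps~1 and~2 this gives
\(\Ind_Eu=3\).
\end{proof}

We need Theorem~\ref{th:ind} in a dual form.

\begin{lemma}\label{le:dual}
Let \(f\in W^{-1,2}(\T)\) be real and let \(h\in\mathbb H\) satisfy \(Lh=fu\). Then
\(Q(h)>0\) unless \(f\in\mathbb R\rho'\).
\end{lemma}

\begin{proof}
The field \(h\) is \(Q\)-orthogonal to all tangent fields. Let \(\mathcal V\) be a
negative space of tangent fields of dimension \(3\). If \(Q(h)\le0\), then \(Q\) is
nonpositive on \(\mathcal V+\mathbb Ru_y+\mathbb Rh\). The first two summands already
have dimension \(4\) modulo \(\K^4\), so \(h\in\mathcal V+\mathbb Ru_y+\K^4\). Pairing
with \(\mathcal V\) shows that the first component vanishes. Applying \(L\) gives
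\(f\in\mathbb R\rho'\).
\end{proof}

\section{Stability for bounded \texorpdfstring{\(b\)}{b}}\label{sec:bounded}

Lemma~\ref{le:dual} degenerates at the rhombic classes. To obtain a uniform
estimate we compare \(\mu\) with the whole family \(c+P_s\), and we test it on
\(\phi_1\) and \(\phi_2\) separately.

Let \((a,b)\) be any point of \(\mathcal M\). For real \(f\in W^{-1,2}\) and
\(\phi\in\K\otimes\mathbb C\) put
\[
\mathcal H(f,\phi)=\sup_{h\in C^\infty(\T,\mathbb C)}\Bigl[
2\Re\langle f,\phi\bar h\rangle-Q(h)
-\frac1\Lambda\Bigl|\langle f,\phi\rangle+\int\rho h\Bigr|^2\Bigr].
\]
If \(f\phi\) is not orthogonal to \(\K\), then \(\mathcal H(f,\phi)=+\infty\), as one
sees by taking \(h\in\K\otimes\mathbb C\). Otherwise we can solve \(Lh=f\phi\).
Integrating this equation shows that the last term in the bracket vanishes. By
density of smooth functions,
\begin{equation}\label{eq:H}
\mathcal H(f,\phi)\ge Q(h),\qquad Lh=f\phi.
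\end{equation}

\begin{lemma}\label{le:pos}
Take \(\phi_j,w_j\) at \(s=s_*\). If \(f\ne0\) is orthogonal to \(1\),
\(\sin(2\pi y/b)\), and \((P_s/s)|_{s=s_*}\), then
\[
w_1\mathcal H(f,\phi_1)+w_2\mathcal H(f,\phi_2)>0,
\]
where a term with \(w_j=0\) is omitted.
\end{lemma}

\begin{proof}
We may assume that the sum is finite. If \(s_*>0\), the claim follows
from~\eqref{eq:H} and Lemma~\ref{le:dual}, because \(\rho'\) is not orthogonal to
\(\sin(2\pi y/b)\).

Let \(s_*=0\). Then \(\phi_1,\phi_2\) are the characters corresponding to the vectors
\(\kappa_1=(0,1/b)\) and \(\kappa_2=(1,-a/b)\) of the dual lattice, and these have the
minimal length \(1/b\). Let \(f_n\) be the Fourier coefficients of \(f\).
By~\eqref{eq:H}, the sum is at least a positive multiple of
\[
\sum_n|f_n|^2\sum_{j}\frac{w_j}{b^2|n+\kappa_j|^2-1}.
\]
Here \(f_n=0\) whenever a denominator with \(w_j>0\) vanishes. Also
\(f_0=f_{\pm\kappa_1}=0\) by assumption. So a negative term can occur only for
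\(n=-\kappa_2\) and \(j=2\). If \(a=1/2\), then \(w_2=0\) and this term is absent. If
\(a<1/2\), the indices \(n=\pm\kappa_2\) together contribute
\[
|f_{\kappa_2}|^2\Bigl(\frac{2w_1}{1-4a^2}-\frac{2w_2}3\Bigr),
\]
and the bracket is positive by~\eqref{eq:w0}.
\end{proof}

\begin{proposition}\label{pr:bounded}
Let \((a_n,b_n)\to(a,b)\) in \(\mathcal M\), and let \(\mu_n\) be normalized measures
on the corresponding tori with \(\df(\mu_n)\to0\). Then
\(d(\mu_n)^2\le C\df(\mu_n)\) along a subsequence, with \(C\) independent of \(n\).
\end{proposition}

\begin{proof}
Identify the tori by linear maps tending to the identity. This changes Dirichlet
integrals by factors tending to \(1\). By Theorems~\ref{th:qual} and~\ref{th:max},
after translating and passing to a subsequence, \(\mu_n\) converges in \(W^{-1,2}\) to
the density \(\rho\) of the limit class. Denote the value of \(s_*\) in that class by
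\(s_\infty\). We mostly omit the index \(n\).

\emph{Step 1: a decomposition of \(\mu\).} Translating again, we make \(\mu\)
orthogonal to \(\sin(2\pi y/b)\) without changing the limit. If \(s_\infty>0\), a
translation tending to zero suffices, and if \(s_\infty=0\), the limit is constant.
By~\eqref{eq:P}, the function \(s\mapsto\langle\rho-P_s,P_s/s\rangle\) changes sign
strictly at \(s_\infty\). Hence \(\langle\mu-P_s,P_s/s\rangle=0\) for some
\(s=s_n\to s_\infty\). After a translation by half a period, if necessary, \(s\ge0\).
We obtain
\[
\mu=c+P_s+f,\qquad c=\mu(\T)/b,\qquad f\perp1,\ \sin(2\pi y/b),\ P_s/s.
\]
Put \(\epsilon=\|f\|_{W^{-1,2}}\), so that \(\epsilon\to0\). If \(\epsilon>0\), put
\(\hat f=f/\epsilon\), and otherwise put \(\hat f=0\).

Take \(\phi_1,\phi_2\) at this value of \(s\). They are bounded in \(C^1\), they are
eigenfunctions of \(-\Delta-c-P_s\) with eigenvalues
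\[
E_1=\alpha(s)-c\to0,\qquad E_2=\beta(s)+4\pi^2-c\to0,
\]
and \(\langle f,|\phi_j|^2\rangle=0\) by~\eqref{eq:w}. Put
\(D=\df(\mu)/b=\alpha(s_*)-c\). By~\eqref{eq:der},
\begin{equation}\label{eq:D}
D-E_1=\int_s^{s_*}w_2\,\d\ell,\qquad D-E_2=-\int_s^{s_*}w_1\,\d\ell.
\end{equation}
Therefore
\begin{equation}\label{eq:convex}
D=\bar w_1E_1+\bar w_2E_2,
\end{equation}
where \(\bar w_j\) is the mean of \(w_j\) between \(s\) and \(s_*\) with respect to
\(\d\ell\), and \(\bar w_j=w_j(s)\) if \(s=s_*\). The numbers \(\bar w_j\) converge to
the weights \(w_j\) of the limit class.

\emph{Step 2: a lower bound for \(E_j\).} Let \(h=h_n\) be bounded in \(W^{1,2}\).
Expand the inequality \(B_\mu(\phi_j+\epsilon h)\ge0\), using
\(\int(c+P_s)\phi_j=-E_j\int\phi_j\) and \(\langle f,|\phi_j|^2\rangle=0\). The result
is
\begin{multline}\label{eq:E}
bE_j+O\bigl(|E_j|(|E_j|+\epsilon)\bigr)\ge\\
\epsilon^2\Bigl[2\Re\langle\hat f,\phi_j\bar h\rangle-\int|\d h|^2+\int|h|^2\d\mu
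-\frac1{\mu(\T)}\Bigl|\langle\hat f,\phi_j\rangle+\int h\,\d\mu\Bigr|^2\Bigr].
\end{multline}
The left side is \(bE_j(1+o(1))\). The choice \(h=0\) gives
\begin{equation}\label{eq:Elow}
E_j\ge-C\epsilon^2.
\end{equation}

\emph{Step 3: \(\epsilon^2\le CD\) along a subsequence.} We may assume that
\(\epsilon>0\) and that \(\hat f\) converges weakly to some \(f_\infty\). We may also
assume that each \(\phi_j\) converges in \(C^1\). Up to a constant phase, its limit
is the function \(\phi_j\) of the limit class, except possibly when \(j=2\) and
\((a,s_\infty)=(1/2,0)\). In that case \(w_2=0\), and~\eqref{eq:Elow} allows us to
discard the second term of~\eqref{eq:convex}.

Suppose that \(f_\infty\ne0\). Taking fixed smooth functions \(h\) in~\eqref{eq:E}
and using~\eqref{eq:convex} and Lemma~\ref{le:pos}, we get
\[
\liminf\frac{bD}{\epsilon^2}\ge
w_1\mathcal H(f_\infty,\phi_1)+w_2\mathcal H(f_\infty,\phi_2)>0.
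\]

Suppose that \(f_\infty=0\). For \(j=2\) take \(h=0\), which gives
\(\liminf E_2/\epsilon^2\ge0\). For \(j=1\) take \(h=(1-\Delta)^{-1}(\hat f\phi_1)\).
Since \(|\phi_1|\) is bounded away from zero, so is \(\|h\|_{W^{1,2}}\). Also \(h\to0\)
weakly while \(\mu\) converges strongly in \(W^{-1,2}\), so \(\int h\,\d\mu\to0\). The
bracket in~\eqref{eq:E} is thus at least \(\|h\|_{W^{1,2}}^2-o(1)\). As \(w_1>0\), we
again get \(\liminf D/\epsilon^2>0\).

\emph{Step 4: the parameter \(s\).} By~\eqref{eq:der}, both \(\alpha'(s)\) and
\(-\beta'(s)\) are at least \(s/C\) in the relevant range. Use the first identity
in~\eqref{eq:D} if \(s\le s_*\) and the second if \(s\ge s_*\).
With~\eqref{eq:Elow} and Step~3 this gives
\[
|s-s_*|^2\le|s^2-s_*^2|\le C(D+\epsilon^2)\le CD.
\]
Finally, \(d(\mu)\le C(\epsilon+|s-s_*|+D)\le C\sqrt D\).
\end{proof}

\section{Stability for large \texorpdfstring{\(b\)}{b}}\label{sec:long}

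Here we use variants of Hersch's trick~\cite{Her}. For \(\gamma\in\mathbb R^4\) with
\(|\gamma|<1\), let \(G_\gamma\) be the M\"obius transformation of \(\mathbb S^3\) given
by
\[
G_\gamma(p)=\frac{\sqrt{1-|\gamma|^2}\,p^\perp+p^\parallel+\gamma}{1+\gamma\cdot p},
\]
where \(p^\parallel\) and \(p^\perp\) are the components of \(p\) parallel and
orthogonal to \(\gamma\). It multiplies energy densities by
\[
J_\gamma(p)=\frac{1-|\gamma|^2}{(1+\gamma\cdot p)^2}.
\]

The next estimate is a version of the basic argument of~\cite{KNPS}.

\begin{lemma}\label{le:cs}
Let \(\mu\) be normalized, and let \(v\colon\T\to\mathbb S^3\) be a Lipschitz map with
\(|\d v|^2\le A\rho_t\), where \(A\ge1\). Then for every smooth function \(\chi\),
\[
\bigl|\langle|\d v|^2-\mu,\chi\rangle\bigr|\le\sqrt{AB_\mu(v)}\,\|\chi\|_t
+\frac1{\mu(\T)}\Bigl|\int v\,\d\mu\cdot\int\chi v\,\d\mu\Bigr|.
\]
\end{lemma}

\begin{proof}
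Since \(|v|=1\), we have
\[
B_\mu(v,\chi v)=\langle|\d v|^2-\mu,\chi\rangle
+\frac1{\mu(\T)}\int v\,\d\mu\cdot\int\chi v\,\d\mu.
\]
By~\eqref{eq:B}, \(B_\mu(\chi v)\le\int(|\d\chi|^2+\chi^2|\d v|^2)\le A\|\chi\|_t^2\).
Apply the Cauchy--Schwarz inequality for \(B_\mu\).
\end{proof}

\subsection{Almost maximal measures are close to a maximizer}

\begin{proposition}\label{pr:close}
Let \(b_n\to\infty\), and let \(\mu_n\) be normalized measures on the corresponding
tori with \(b_n\df(\mu_n)\to0\). Then \(d(\mu_n)\to0\).
\end{proposition}

\begin{proof}
We omit the index \(n\). Note that \(\mu(\T)\to8\pi\).

\emph{Step 1: localization.} Cover the circle \(\mathbb R/b\mathbb Z\) by four
consecutive closed arcs \(I_1,\dots,I_4\) with disjoint interiors, each carrying at
least a quarter of the mass. Suppose that \(I_2\) and \(I_4\) have positive length.
Apply~\eqref{eq:B} to the function of \(y\) that equals \(1\) on \(I_1\), equals \(0\) on
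\(I_3\), and is linear in between. This gives
\(1/|I_2|+1/|I_4|\ge\mu(\T)/8\ge1\). So one of the arcs has length at most \(2\), and
after a translation \(\mu\{|y|\le1\}\ge\mu(\T)/4\). Now apply~\eqref{eq:B} to a
function rising linearly from \(0\) at \(|y|=1\) to \(1\) at \(|y|=r\). We get
\begin{equation}\label{eq:tail}
\mu\{|y|\ge r\}\le\frac8{r-1},\qquad1<r\le b/2.
\end{equation}
Put \(R=\sqrt b\). By~\eqref{eq:B}, \eqref{eq:tail}, and the Cauchy--Schwarz
inequality, every \(h\) supported in \(\{|y|\ge R/2\}\) satisfies
\begin{equation}\label{eq:neck}
\Bigl|\int h\,\d\mu\Bigr|^2\le o(1)\int|\d h|^2.
\end{equation}

\emph{Step 2: test maps.} Define \(\hat\sigma\colon\T\to\mathbb S^3\) as follows. It
equals \(\sigma\) for \(|y|\le R\). For \(R\le|y|\le R+1\) it moves within
\(\mathbb S^2\) to the pole \(\pm e_1\), with \(|\d\hat\sigma|=O(e^{-2\pi R})\). For
\(R+1\le y\le b-R-1\) it equals \((e^{i\vartheta(y)},0)\), where \(\vartheta\) grows
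linearly from \(0\) to \(\pi\). For \(|t|\le R/2\) and \(\xi\) in the unit disc of the
\(z_2\)-plane, put \(v=G_\xi\hat\sigma(x,y+t)\). The central part of \(v\) is a
conformal embedding into \(\mathbb S^2\), and \(J_\xi=1-|\xi|^2\) on the last part.
Hence, by~\eqref{eq:long1},
\begin{equation}\label{eq:env}
\int|\d v|^2\le8\pi+\frac{\pi^2(1-|\xi|^2)}{b-2R-2}+O(e^{-R})
\le\Lambda-\frac{\pi^2|\xi|^2}b+o(b^{-1}).
\end{equation}

Consider the \(\mu\)-mean of \((v_1,v_3,v_4)\) as a function of \((t,\xi)\). Since \(\mu\)
has no atoms, it extends continuously to \(|\xi|=1\), where it equals \((0,\xi)\). For
\(t=\pm R/2\) it equals \((\pm\sqrt{1-|\xi|^2},\xi)+o(1)\) by~\eqref{eq:tail}. So it has
nonzero degree on the boundary of the solid cylinder of parameters, and it vanishes
at some interior point. Fix this point \((t,\xi)\).

\emph{Step 3: conclusion.} The remaining component \(v_2\) is supported in
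\(\{|y|\ge R/2\}\), and \(\int|\d v_2|^2=O(1/b)\). By~\eqref{eq:neck},
\(|\int v\,\d\mu|^2=o(1/b)\). Thus~\eqref{eq:env} gives
\[
0\le B_\mu(v)\le\df(\mu)-\frac{\pi^2|\xi|^2}b+o(b^{-1}).
\]
It follows that \(\xi\to0\) and \(B_\mu(v)\to0\). By Lemma~\ref{le:long},
\(|\d v|^2\le C\rho_t\). Apply Lemma~\ref{le:cs}, estimating \(\int\chi v_2\,\d\mu\)
by~\eqref{eq:neck}. We obtain \(\|\mu-|\d v|^2\|_t^*\to0\). Finally,
\(|\d\hat\sigma|^2=\rho+O(b^{-2})\) and \(\rho\ge b^{-2}\), so
\[
\bigl(\||\d v|^2-\rho_t\|_t^*\bigr)^2\le\int\frac{(|\d v|^2-\rho_t)^2}{\rho_t}
=O(|\xi|^2+b^{-1})\to0.\qedhere
\]
\end{proof}

\subsection{The estimate near a maximizer}

\begin{proposition}\label{pr:local}
There are absolute constants \(b_0,d_0,C>0\) such that \(d(\mu)^2\le Cb\df(\mu)\) for
every normalized \(\mu\) with \(b\ge b_0\) and \(d(\mu)<d_0\).
\end{proposition}

\begin{proof}
After a translation, \(\|\mu-\rho\|_0^*<d_0\). We use the four parameter family
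\[
v_{t,\gamma}=G_\gamma u(x,y+t),\qquad\gamma=(0,\gamma_2,\gamma_3,\gamma_4).
\]
The M\"obius direction \(e_1\) is left out, and the translation takes its place.

The Dirichlet integral of \(v_{t,\gamma}\) is
\(\mathcal E(\gamma)=\int\rho J_\gamma(u)\). By~\eqref{eq:push}, applied to \(J_\gamma\)
and its derivatives in \(\gamma\),
\[
\mathcal E(\gamma)=8\pi-\frac{8\pi\gamma_2^2}{1-\gamma_3^2-\gamma_4^2}
+\mathcal R(\gamma),\qquad\|\mathcal R\|_{C^3(|\gamma|\le1/2)}\le\frac Cb.
\]
Since \(\int\rho u=0\), the Taylor expansion of \(\mathcal E\) begins with
\(\Lambda+\int\rho(3(\gamma\cdot u)^2-|\gamma|^2)\). This quadratic form is diagonal.
By Lemma~\ref{le:long}, its coefficient at \(\gamma_3^2+\gamma_4^2\) is
\[
\frac32\int\rho|z_2|^2-\Lambda=-\frac{\pi^2}b+O(b^{-2}).
\]
Therefore
\[
\Lambda-\mathcal E(\gamma)\ge\Bigl(8\pi-\frac Cb\Bigr)\gamma_2^2
+\Bigl(\frac{\pi^2}b-\frac C{b^2}\Bigr)(\gamma_3^2+\gamma_4^2)-\frac Cb|\gamma|^3
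\ge\frac{|\gamma|^2}b
\]
for \(b\ge b_0\) and \(|\gamma|\le r_0\), with absolute \(b_0\) and \(r_0\).

The map \((t,\gamma)\mapsto\int\rho\,v_{t,\gamma}\) vanishes at the origin and is bounded
in \(C^2\) near it, uniformly in \(b\). Its differential at the origin is diagonal, with
entries \(\int\rho u_1'\) and \(\int\rho(1-u_j^2)\), \(j=2,3,4\). By
Lemma~\ref{le:long} and the boundedness of \(u_1''\), these entries tend to
\(\int\rho_\infty(\tanh2\pi y)'>0\), \(8\pi\), \(16\pi/3\), and \(16\pi/3\). Replacing \(\rho\)
by \(\mu\) changes the map by at most \(Cd_0\), because the components of
\(v_{t,\gamma}\) are bounded in the norm \(\|\cdot\|_0\). For small \(d_0\), Brouwer's
theorem gives \((t,\gamma)\) with \(|\gamma|\le r_0\) and
\(\int v_{t,\gamma}\,\d\mu=0\).

For this map \(v\) we have
\[
\df(\mu)=\Lambda-\mathcal E(\gamma)+B_\mu(v)\ge\frac{|\gamma|^2}b+B_\mu(v).
\]
Moreover, \(\bigl||\d v|^2-\rho_t\bigr|\le C|\gamma|\rho_t\). By Lemma~\ref{le:cs},
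\[
d(\mu)^2\le\bigl(\|\mu-\rho_t\|_t^*\bigr)^2\le C\bigl(B_\mu(v)+|\gamma|^2\bigr)
\le Cb\df(\mu).\qedhere
\]
\end{proof}

\section{The stability inequality and its sharpness}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
The function \(b(\Lambda-8\pi)\) is positive on \(\mathcal M\) and continuous
by~\eqref{eq:u}. It tends to \(\pi^2\) as \(b\to\infty\) by~\eqref{eq:long1}. This proves
the second assertion.

If the first assertion fails, there are classes \((a_n,b_n)\) and normalized measures
\(\mu_n\) with
\begin{equation}\label{eq:contra}
0\le b_n\df(\mu_n)<\frac1n\min\{1,d(\mu_n)^2\}.
\end{equation}
Passing to a subsequence, either \((a_n,b_n)\) converges or \(b_n\to\infty\). In the
first case \eqref{eq:contra} contradicts Proposition~\ref{pr:bounded}. In the second
case \(d(\mu_n)\to0\) by Proposition~\ref{pr:close}, and \eqref{eq:contra} contradicts
Proposition~\ref{pr:local}.
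\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Fix the class. For a large integer \(N\) put \(f=\cos2\pi N(x-ay/b)\) and
\(\mu_\epsilon=\rho+\epsilon f\). This is a smooth positive density of mass \(\Lambda\) for
small \(\epsilon\). The functions in \(\K\) have frequency at most \(1\) in \(x\). Hence
\(\int f\phi\psi=0\) for \(\phi,\psi\in\K\), and \(f\phi\) has only frequencies of modulus
at least \(N-1\). On these frequencies \(L\ge N^2\) if \(N\) is large. Second order
perturbation theory gives
\[
\lambda_1(\mu_\epsilon)=1-\epsilon^2\max_{\phi\in\K\setminus\{0\}}
\frac{\int f\phi\,L^{-1}(f\phi)}{\int\rho\phi^2}+o(\epsilon^2).
\]
So \(\df(\mu_\epsilon)\le C\epsilon^2N^{-2}\) for small \(\epsilon\), with \(C\) independent
of \(N\). Pairing with \(f\) shows that the \(W^{-r,2}\) distance from
\(\lambda_1(\mu_\epsilon)\mu_\epsilon\) to every \(\rho_t\) is at least \(\epsilon N^{-r}/C\).
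Letting \(\epsilon\to0\) excludes exponents below \(2\). Letting also \(N\to\infty\)
excludes \(r<1\).

Every conformal class contains metrics of unit area that concentrate at a point and
satisfy \(\liminf\bar\lambda_1\ge8\pi\). They are obtained by attaching a round sphere
at a point, see~\cite{CES}. A Dirac mass does not belong to \(W^{-1,2}\), so
\(d\to\infty\) along such a sequence, while \(\limsup\df\le\Lambda-8\pi\). This shows that
the minimum with \(1\) is needed and that \(c\le1\).
\end{proof}

\section{The spectral index of
\texorpdfstring{\(u_{a,b}^{p,q,r}\)}{Morozov's maps}}\label{sec:spec}

\begin{proof}[Proof of Theorem~\ref{th:spec}]
Put \(\nu=2\pi\sqrt{\tau_3-\tau_1}\) and \(m=(\tau_2-\tau_1)/(\tau_3-\tau_1)\), and let
\[
\tau(y)=\tau_1+(\tau_2-\tau_1)\sn^2(\nu y\mid m).
\]
By~\cite[Theorem~5]{Mor}, the function \(\tau\) has period \(b/q\) and
\[
|\d u_{a,b}^{p,q,r}|^2=4\pi^2(\tau_1+\tau_2+\tau_3-2\tau)
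=W+4\pi^2(\tau_1+\tau_3-\tau_2).
\]
The modes \(e^{2\pi ilx}\) with \(|l|\le1\) contribute \(N_0\) negative eigenvalues,
see~\cite[sec.~4]{Mor}. For \(l\ge2\), each of the modes \(\pm l\) contributes the number
of eigenvalues of \(-\partial_y^2-W\), under the condition
\(h(y+b)=e^{-2\pi ila}h(y)\), that lie below
\[
\lambda=4\pi^2(\tau_1+\tau_3-\tau_2-l^2).
\]
The first interval in~\eqref{eq:bands} corresponds to \(\tau_2\le l^2\le\tau_3\). So
there is no contribution if \(l^2\ge\tau_3\). Otherwise \(\lambda\) lies in the interior
of that interval.

By~\eqref{eq:bloch}, the Bloch solution then has the form
\(\psi=\sqrt{l^2-\tau}\,e^{i\omega}\). The Wronskian \((l^2-\tau)\omega'\) is constant.
Evaluating the equation for \(\psi\) at \(y=0\) gives
\[
(l^2-\tau)^2(\omega')^2=4\pi^2(l^2-\tau_1)(l^2-\tau_2)(\tau_3-l^2).
\]
Since \((\tau')^2=16\pi^2(\tau-\tau_1)(\tau_2-\tau)(\tau_3-\tau)\), we find
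\(|\omega(b)-\omega(0)|=2\pi\varkappa_l\). This increment depends continuously on
\(\lambda\) and tends to zero at the bottom of the spectrum. Hence the quasimomentum of
\(\lambda\) is \(2\pi\varkappa_l/b\). The boundary condition admits the quasimomenta
\(-2\pi(j+la)/b\), \(j\in\mathbb Z\), and the eigenvalue increases strictly with the
modulus of the quasimomentum. The formula follows.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Energy decreasing variations}

Morozov asked in~\cite[sec.~9.1]{Mor} for a four dimensional family of variations of
\(u\) along which the energy does not increase. Theorem~\ref{th:ind} provides such a
family near \(u\) in every non-rhombic class: exponentiate a three dimensional negative
space and translate in \(y\). For large \(b\) the family in the proof of
Proposition~\ref{pr:local} is explicit. We have not constructed a global explicit family
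suitable for Hersch's trick in all classes.

\subsection{Directions for future research}

We do not know the best constant in~\eqref{eq:stab}, beyond the bounds \(0<c\le1\). The
main obstacle to an effective lower bound is the use of Theorem~\ref{th:qual}, which a
global family as above could remove. It would also be interesting to know whether an
inequality of the form~\eqref{eq:stab}, with a constant independent of the conformal
class, holds on the Klein bottle.

\begin{thebibliography}{KNPS}

\bibitem[CES]{CES}
B.~Colbois and A.~El~Soufi, \emph{Extremal eigenvalues of the Laplacian in a conformal
class of metrics: the `conformal spectrum'}, Ann. Global Anal. Geom. \textbf{24} (2003),
337--349.

\bibitem[DLMF]{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem[Eas]{Eas}
M.~S.~P. Eastham, \emph{The spectral theory of periodic differential equations}, Scottish
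Academic Press, 1973.

\bibitem[ElS]{ElS}
A.~El~Soufi, \emph{Applications harmoniques, immersions minimales et transformations
conformes de la sph\`ere}, Compositio Math. \textbf{85} (1993), 281--298.

\bibitem[ElSIR]{ElSIR}
A.~El~Soufi, S.~Ilias, and A.~Ros, \emph{Sur la premi\`ere valeur propre des tores},
S\'emin. Th\'eor. Spectr. G\'eom. \textbf{15} (1996--1997), 17--23.

\bibitem[Her]{Her}
J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques
homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem[Kar]{Kar}
M.~Karpukhin, \emph{Index of minimal spheres and isoperimetric eigenvalue inequalities},
Invent. Math. \textbf{223} (2021), 335--377.

\bibitem[KNPS]{KNPS}
M.~Karpukhin, M.~Nahon, I.~Polterovich, and D.~Stern, \emph{Stability of isoperimetric
inequalities for Laplace eigenvalues on surfaces}, J. Differential Geom. (2025),
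arXiv:2106.15043.

\bibitem[KS]{KS}
M.~Karpukhin and D.~Stern, \emph{Min-max harmonic maps and a new characterization of
conformal eigenvalues}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[Mor]{Mor}
E.~Morozov, \emph{Rotationally symmetric critical metrics for Laplace eigenvalues on tori
in a conformal class}, arXiv:2601.19196.

\bibitem[Muk]{Muk}
M.~Mukherjee, \emph{Symmetry and rigidity of first eigenspaces}, arXiv:2612.09604.

\bibitem[Pet]{Pet}
R.~Petrides, \emph{Existence and regularity of maximal metrics for the first Laplace
eigenvalue on surfaces}, Geom. Funct. Anal. \textbf{24} (2014), 1336--1376.

\bibitem[WW]{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge
University Press, 1927.

\end{thebibliography}

\end{document}
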